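\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem*{mainresult}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\overline{M}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
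\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Modularity of birational models of $\M_g$]{Birational models of the moduli space of stable curves: Modularity over the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal projective birational model of $\M_g$ is the maximal separated quotient of an open substack of the stack of smoothable curves if and only if it is defined over $\Qb$. The curves are allowed to have embedded points. In this sense every log canonical model in the Hassett--Keel program, including the canonical model, is a moduli space of curves of genus $g$. We also show that every proper irreducible subvariety of $\M_g$ defined over $\Qb$ is a variety of stable limits.
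\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hassett--Keel program seeks a modular interpretation of the canonical model of $\M_g$. It approaches this variety through the log canonical models
\[
\M_g(\alpha):=\Proj\bigoplus_{m\geq 0}\HH^0\bigl(\SM_g,\lfloor m(K_{\SM_g}+\alpha\delta)\rfloor\bigr),
\]
where $\alpha$ decreases from $1$ to $0$. The first two steps are due to Hassett and Hyeon \cite{HH1,HH2}. Alper, Fedorchuk, Smyth and van der Wyck \cite{AFSW} realized $\M_g(\alpha)$ as the good moduli space of an explicit stack of curves for all $\alpha>2/3-\epsilon$. The program is complete for $g\leq 4$; see \cite{ADLW} and its references. For arbitrary $g$, the literature stops at $2/3-\epsilon$, and \cite{AHL,TV} give recent accounts. The modularity principle of \cite{AFS} predicts that all the spaces $\M_g(\alpha)$ parameterize curves. More generally, one would like to know which birational models of $\M_g$ arise from deformation-open classes of curves \cite{Smyth,FS,GMP}.

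In this paper, we answer this question when a moduli space is understood to be the maximal separated quotient of the moduli stack, and curves need not be reduced. Fix $g\geq 2$. Let $\cV_g$ be the stack of smoothable curves of genus $g$, that is, the reduced closure of $\cM_g$ in the stack of all proper one-dimensional schemes. A \emph{model} is a normal projective complex variety $M$ together with a birational map $\M_g\dashrightarrow M$. It is \emph{defined over $\Qb$} if both the variety and the map are.

\begin{definition}
A smoothable curve is \emph{$M$-semistable} if the rational map $\cV_g\dashrightarrow M$ is regular at the corresponding point. These curves form an open substack $\cV_g(M)\subset\cV_g$, with a morphism $\phi\colon\cV_g(M)\to M$. Two curves are \emph{inseparable} if they have one-parameter smoothings with isomorphic generic fibers.
\end{definition}

The definition makes sense for any $M$. The difficulty is to show that every point of $M$ is represented by a curve.

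\begin{mainresult}
Let $M$ be a model defined over $\Qb$. There is an open substack $\cU\subset\cV_g(M)$ of finite type, parameterizing curves with finitely many singular points, such that:
\begin{enumerate}
\item $\phi\colon\cU\to M$ is surjective.
\item Every morphism from $\cU$ to a separated algebraic space of finite type factors uniquely through $\phi$.
\item Two curves in $\cU$ have the same image in $M$ if and only if both are inseparable from a third curve in $\cU$.
\end{enumerate}
Statements (1)--(3) also hold for every larger open substack of $\cV_g(M)$. Conversely, if $M$ is a model for which $\cV_g(M)\to M$ is surjective, then $M$ is defined over $\Qb$.
\end{mainresult}

By (2) and (3), the class of curves $\cU$ determines $M$, and the points of $M$ are equivalence classes of curves. The ring defining $\M_g(\alpha)$ is finitely generated \cite{BCHM} and defined over $\mathbb{Q}$. The theorem therefore applies to the whole Hassett--Keel program.

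\begin{corollary}\label{C:HK}
Let $\alpha\in[0,1]$ be rational, with $K_{\SM_g}+\alpha\delta$ big. Then $\M_g(\alpha)$ is the moduli space, in the sense of (1)--(3), of an open substack $\cU_g(\alpha)\subset\cV_g$ of finite type. This includes the canonical model whenever $\M_g$ is of general type. At a critical value $\alpha_c\in(0,1)$ in this range, the stacks can be chosen to fit into a diagram
\[
\xymatrix{
\cU_g(\alpha_c+\epsilon)\ar@{^(->}[r]\ar[d]&\cU_g(\alpha_c)\ar[d]&\cU_g(\alpha_c-\epsilon)\ar@{_(->}[l]\ar[d]\\
\M_g(\alpha_c+\epsilon)\ar[r]&\M_g(\alpha_c)&\M_g(\alpha_c-\epsilon)\ar[l]}
\]
whose upper arrows are open immersions.
\end{corollary}

The \emph{variety of stable limits} of a curve is the set of stable limits of its one-parameter smoothings \cite{Hassett,FS}. Our construction shows that such varieties can be essentially arbitrary.

\begin{corollary}\label{C:limits}
Every irreducible closed subvariety $Z\subsetneq\M_g$ defined over $\Qb$ is the variety of stable limits of a curve with exactly one singular point.
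\end{corollary}

\begin{remark*}
Our notion of moduli space is weaker than that of \cite{AFSW}. We do not claim that $\phi$ is a good moduli space, and we do not list the $M$-semistable curves. The curves that we construct have an embedded point of very large embedding dimension. In particular, we do not decide whether $\M_g(\alpha)$ is the good moduli space of a stack of reduced Gorenstein curves, which is the form of the modularity principle considered in \cite{TV}.
\end{remark*}

To represent a point of $M$ by a curve, we proceed in three steps.
\begin{enumerate}
\item Over a finite cover $B$ of a neighborhood of the point, we write down a flat family $\cC\to B$ with the correct generic fiber. Its central fiber has far too many smoothings to be $M$-semistable.
\item For a suitable divisor $T=\{\tau=0\}\subset B$, we construct a smooth rational variety $Y\subset\PP^N$ whose deformation theory records the family $\cC_T\to T$.
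\item We replace $\cC$ by the hyperplane section $x_0=\tau$ of a cone. We pinch it at the vertex so that, up to order three, it agrees with the corresponding section of the cone over $Y$.
\end{enumerate}
The main point is that this cone structure persists in \emph{every} smoothing of the new central fiber (Proposition \ref{P:all-conical}). Blowing up the vertex in such a smoothing recovers a deformation of $Y$. This forces the smoothing to be so close to a member of the family $\cC$ that the map to $M$ extends.

Several ingredients are borrowed. Sweeping out a cone by hyperplane sections, and degenerating to a monomial curve, go back to Pinkham \cite{Pinkham}. Encoding equations by incidences and then blowing up is the method of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}. Transferring such a deformation problem to a truncated cone with few tangent vectors of negative degree is the idea behind Jelisiejew's work on Hilbert schemes of points \cite{Jel}. The new requirement here is that the singularity must remain smoothable, to curves of a fixed genus with prescribed moduli.

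\subsection*{Outline of the paper}
In Section \ref{S:reduction}, we deduce the results above from a local statement, Theorem \ref{T:local}. We construct $Y$ in Section \ref{S:record} and its embedding in Section \ref{S:embedding}. Section \ref{S:conical} constructs the singularity and describes its deformations. In Section \ref{S:proof}, we prove Theorem \ref{T:local}.

\subsection*{Notation}
We put $k=\Qb$ and $\Delta=\Spec\CC[[t]]$. From Section \ref{S:record} on, we work over $k$. Local base rings are then noetherian $k$-algebras with residue field $k$, and $\fm$ denotes the maximal ideal. The stack of all curves is algebraic and locally of finite type \cite[Chapter ``Moduli of Curves'']{Stacks}. For a family $\pi$ of connected reduced curves, the Hodge line bundle is $\lambda=\det(R^1\pi_*\cO)^\vee$.

\section{Reduction to local families}\label{S:reduction}

In this section, we prove the Main Theorem and its corollaries assuming the following result.

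\begin{theorem}\label{T:local}
Let $M$ be a model defined over $k$, and let $y\in M(k)$. There exist a $k$-variety $B$, a dominant quasi-finite morphism $B\to M$, a point $0\in B$ over $y$, and a flat proper family of curves $\cX\to B$ such that:
\begin{enumerate}
\item The generic fiber is smooth of genus $g$, and its moduli map is the composite $B\to M\dashrightarrow\M_g$.
\item The fiber $\cX_0$ has exactly one singular point and is $M$-semistable.
\end{enumerate}
\end{theorem}

A dominant quasi-finite morphism from a variety to a normal variety is universally open \cite[14.4.4]{EGA}. After extending scalars to $\CC$, we therefore have the following lifting property.
\begin{enumerate}
\item[($\star$)] Given an arc $\Delta\to M$ and a point $t\in B(\CC)$ over the image of its closed point, the arc lifts through $t$ after a finite base change.
\end{enumerate}

\begin{proof}[Proof of the Main Theorem]
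Shrink each $B$ so that all fibers are $M$-semistable and have finitely many singular points. The images of finitely many such $B$ cover $M$. From now on, $B$ denotes their disjoint union, base changed to $\CC$. Its image in $\cV_g(M)$ lies in an open substack of finite type whose curves have finitely many singular points. We prove (1)--(3) for any open substack $\cU\subset\cV_g(M)$ containing this image. Statement (1) is clear.

Choose a dense open subset $M^\circ$ common to $M$ and $M_g$, over which the fibers of $\cX\to B$ are the corresponding smooth curves. Every curve $X$ in $\cU$ has a smoothing whose generic point lies in $M^\circ$. By ($\star$), $X$ is inseparable from $\cX_t$ for every $t\in B$ over $\phi(X)$. Conversely, inseparable curves in $\cU$ have the same image because $M$ is separated. This proves (3).

Let $\psi\colon\cU\to W$ be a morphism as in (2). Its restriction to the smooth curves parameterized by $M^\circ$ factors through $M^\circ$. Let $M'\subset M\times W$ be the closure of the graph. Then $B\to M$ lifts to $M'$. Every closed point of $M'$ is the limit of an arc from $M^\circ$. By ($\star$) and separatedness, it equals the image of any point of $B$ over the same point of $M$. Hence $M'\to M$ is bijective, separated and birational. It is an isomorphism by Zariski's Main Theorem, and (2) follows.

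For the converse, suppose that $\phi$ is surjective. Let $F$ be a prime divisor of $M$ that is not a divisor of $\M_g$. There is a normal $k$-variety $U$, obtained by normalizing a component of a smooth chart of $\cV_g$, such that a point of $U_\CC$ maps to the generic point of $F$. Near this point, the preimage of $F$ is a Cartier divisor. Thus some prime divisor $F'\subset U_\CC$ dominates $F$. The chart is smooth over $\cM_g$, so $F'$ does not meet the locus of smooth curves. It is therefore a component of the locus of singular curves, and is defined over $k$.

It follows that the center of $F$ on any model over $k$ is defined over $k$. By blowing up centers, we find a smooth model $W$ over $k$ on which every prime divisor of $M$ appears. Then $W_\CC\dashrightarrow M$ is a birational contraction, so it is given by a complete linear system on $W_\CC$. Since $\M_g$ has rational singularities and vanishing first Betti number, $\HH^1(W,\cO_W)=0$. Hence this linear system is defined over $k$, and so is $M$.
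\end{proof}

\begin{proof}[Proof of Corollary \ref{C:HK}]
Only the diagram needs comment. There are morphisms $\M_g(\alpha_c\pm\epsilon)\to\M_g(\alpha_c)$ by \cite{BCHM}. A curve that is semistable on either side of $\alpha_c$ is thus semistable at $\alpha_c$. We may therefore enlarge $\cU_g(\alpha_c)$ to contain both $\cU_g(\alpha_c\pm\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:limits}]
Choose sections $s_0,\dots,s_n$ of a very ample line bundle on $\M_g$, defined over $k$, as follows. The sections $s_1,\dots,s_n$ cut out $Z$, their ratios generate the function field, and $s_0|_Z\neq0$. Let $M$ be the normalization of the closure of the image of $(s_0:\dots:s_n)$. Then $Z\smallsetminus\{s_0=0\}$ is contracted to a single point $y\in M$ over $(1:0:\dots:0)$. Let $X=\cX_0$ be given by Theorem \ref{T:local}.

The variety of stable limits of $X$ is the fiber over $X$ of the closed graph of $\cV_g\dashrightarrow\M_g$. So it is closed, and each of its points comes from a smoothing whose generic point lies in $M^\circ$. Along such a smoothing all $s_i/s_0$ with $i\geq1$ tend to zero, so the stable limit lies in $Z$. Conversely, every point of $Z\smallsetminus\{s_0=0\}$ occurs, by ($\star$).
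\end{proof}

\section{Recording a family of curves in a rational variety}\label{S:record}

In this section, we carry out the second step of the construction. It is the only place where the ground field must be $\Qb$. Let $T$ be an affine scheme of finite type with a closed point $0$. Let $\cC_T\to T$ be a flat projective family whose fiber $C$ over $0$ is an integral curve, and let $p\in C$ be a smooth point.

\begin{proposition}\label{P:record}
There exist an integer $m\geq25$, a hyperplane $\Pi\subset\PP^m$, an immersion $\cC_T\to\Pi$, and a sequence of blow-ups with smooth centers $Y\to\PP^m$, with the following properties.
\begin{enumerate}
\item $Y\to\PP^m$ is an isomorphism outside a closed set $\Theta\subset\Pi$ that does not contain $p$ and has codimension at least two in $\PP^m$.
\item After shrinking $T$, the immersion lifts to $\cC_T\to Y$.
\item Let $R\subset\PP^m\smallsetminus\Theta$ be a smooth complete curve that meets $C$ only at $p$ and is transverse to $\Pi$ there. Put $E=C\cup R\subset Y$. Let $E'\subset Y'$ be a flat deformation of the pair $E\subset Y$ over an Artin local ring $A$. Then $E'$ contains a flat deformation of $C$ that is isomorphic to the pullback of $\cC_T$ under a morphism $\Spec A\to T$.
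\end{enumerate}
\end{proposition}

We need two lemmas.

\begin{lemma}\label{L:staudt}
Let $\Pi\subset\PP^m$ be a hyperplane, with $m\geq5$. Let $C\subset\Pi$ be a curve and $\Sigma_0\subset\Pi(k)\smallsetminus C$ a finite set. There is a finite configuration of points and lines in $\Pi\smallsetminus C$, including the points of $\Sigma_0$, with the following property. Every infinitesimal deformation of the configuration in $\PP^m$ that preserves all incidences is constant on $\Sigma_0$ after a projective transformation.
\end{lemma}

\begin{proof}
Choose affine coordinates on $\Pi$. Begin with the origin, the coordinate axes, and the unit point and the point at infinity of each axis. After a projective transformation, any deformation fixes these.

In a coordinate plane we use von Staudt's constructions. The diagonal transfers a value from one axis to the other. The vertical line through $(u,0)$ meets the line of slope one through $(0,v)$ at $(u,u+v)$. It meets the line through $(0,0)$ and $(1,v)$ at $(u,uv)$. For all values of $u$ and $v$, each step joins two distinct points or intersects two distinct lines. The same formulas therefore hold in any deformation.

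Let $u\in k$. Write its minimal equation as $P_+(u)=P_-(u)$, where $P_\pm$ have non-negative integer coefficients. Add to the configuration the point $u$ on a given axis, together with the constructions of $P_+(u)$ and $P_-(u)$. In a deformation, the coordinate $u'$ of this point satisfies the same equation. Since $u$ is a simple root, $u'=u$.

Do this for every coordinate of every $q\in\Sigma_0$. Then add the vertices and the edge lines of the coordinate box with opposite corners $0$ and $q$. Each vertex off the axes is the intersection of two axis-parallel lines through vertices with fewer nonzero coordinates. Hence $q$ is fixed.

Finally, suppose that the coordinates are general. Then the coordinate planes miss $C$. By moving the coordinates under the stabilizer of $q$, we see that each edge line is a general line or a general line through $q$. So it misses $C$ as well.
\end{proof}

The next lemma is standard; compare \cite{Horikawa}.

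\begin{lemma}\label{L:blowup}
Let $\beta\colon\widetilde V\to V$ be the blow-up of a smooth projective variety along a smooth center $W$ of codimension at least two. Every infinitesimal deformation of $\widetilde V$ is the blow-up of a deformation of $V$ along a flat deformation of $W$. The exceptional divisor $F$ has a unique flat extension to it.
\end{lemma}

\begin{proof}
The deformation blows down because $R\beta_*\cO=\cO$. The divisor $F$ extends uniquely to a divisor $F'$ because $\cO_F(F)$ has no cohomology. Since $R\beta_*\cO(-F)=\cI_W$, the sheaf $\beta_*\cO(-F')$ is the ideal of a flat deformation of $W$, and it generates $\cO(-F')$. The resulting morphism to the blow-up is an isomorphism on the closed fiber, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:record}]
\emph{Step 1: A smooth ambient variety.}
Realize $\cC_T$ as an open subscheme of a closed subscheme $Z\subset\PP^n$, with $n\geq3$, cut out by forms $g_j(z)$ of degree $c$. In the total space of a direct sum of copies of $\cO(-1)$, with fiber coordinates $y_{ij}$, impose the equations
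\[
\sum_{i=0}^n y_{ij}z_i^{c+1}=g_j(z).
\]
They define an affine bundle over $\PP^n$ that meets the zero section in $Z$. Let $V$ be a smooth projective compactification of this bundle. Embed $V$ in a hyperplane $\Pi\subset\PP^m$, with $m\geq25$, by the square of a very ample line bundle. Then $V$ contains no lines.

Every flat deformation $C'\subset V_A$ of $C$ is a pullback of $\cC_T$. Indeed, $\HH^0(C',\cO_{\PP^n}(-1))=0$, so the $y_{ij}$ vanish on $C'$, and $C'$ maps to $\cC_T$. Since $\HH^0(C',\cO)=A$, the composite $C'\to T$ factors through $\Spec A$. The morphism from $C'$ to the pullback of $\cC_T$ is an isomorphism on the closed fiber, hence an isomorphism.

\emph{Step 2: Construction of $Y$.}
Suppose that $V\subset\PP^m$ is cut out by forms of degree $e$. Let $\Sigma\subset V$ be the section by a general hypersurface of degree $e+2$. It is smooth, and it meets $C$ transversally at smooth points other than $p$. Choose a finite set $\Sigma_0\subset\Sigma(k)\smallsetminus C$ on which no nonzero section of $N_{\Sigma/\PP^m}$ vanishes. By induction on length, an embedded deformation of $\Sigma$ containing the constant sections $\Sigma_0$ is trivial.

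Take the configuration of Lemma \ref{L:staudt}, and add to it all intersection points of its lines. Blow up the points, then the strict transform of $\Sigma$, and then the strict transforms of the lines. All these centers are smooth. Call the result $Y$. Property (1) is clear. Near $0$, the family $\cC_T$ misses the configuration, and $\Sigma$ pulls back to a Cartier divisor on it. This gives (2).

\emph{Step 3: The center $\Sigma$ does not move.}
By Lemma \ref{L:blowup}, $Y'$ is obtained from $\PP^m_A$ by blowing up deformations of the centers. Let $q'$ be the deformation of a point $q$ of the configuration. The deformation $\ell'$ of a line through $q$ maps isomorphically onto a line in $\PP^m_A$. The preimage of $q'$ in $\ell'$ is a relative Cartier divisor of degree one, so $q'$ lies on this line. Thus all incidences are preserved.

Similarly, the deformed strict transform of $\Sigma$ blows down to a deformation $\Sigma'\subset\PP^m_A$. For $q\in\Sigma_0$, the preimage of $q'$ is a flat extension of the exceptional divisor over $q$. The uniqueness in Lemma \ref{L:blowup} shows that $q'\subset\Sigma'$. After a projective transformation, we conclude that $\Sigma'=\Sigma_A$. Intersecting $E'$ with the exceptional divisor over $\Sigma'$ gives $(e+2)\deg C$ sections of $E'$. They pass through the points of $C\cap\Sigma$ and map into $V_A$.

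\emph{Step 4: The node is not smoothed.}
We show by induction on the length of $A$ that $E'$ contains a flat deformation $C'$ of $C$ that lies in $V_A$. By Step 1, this proves (3). Suppose that the claim holds modulo an ideal $\fa$ with $\fm\fa=0$. The completed local ring of $E'$ at $p$ is $A[[s,t]]/(st-\nu)$, where $\nu\in\fa$ and $s$ is a coordinate on $C$.

Let $f$ be a form of degree $e$ vanishing on $V$. On the open part of $E'$ supported on $C\smallsetminus\{p\}$, it defines a section of $\cO_C(e)\otimes\fa$. Write $f=f_0(s)+tf_1(t)$ at the node. This section then equals $f_0(s)+\nu f_1(0)/s$, so it has at most a simple pole at $p$. It vanishes at $(e+2)\deg C>e\deg C+1$ points, and is therefore zero. In particular $\nu f_1(0)=0$.

If $f$ is the equation of $\Pi$ times a form not vanishing at $p$, then $f_1(0)$ is a unit. Hence $\nu=0$, and $C'$ exists. All the forms $f$ vanish on $C'$, as required.
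\end{proof}

\section{An embedding with few negative tangents}\label{S:embedding}

In this section, we choose the curve $R$ and a projective embedding of $Y$. Given an embedding $Y\subset\PP^N$ with coordinates $x_0,\dots,x_N$, we write $I_Y\subset I_E$ for the homogeneous ideals, $S_Y$ and $S_E$ for the coordinate rings, and $N_Y$ for the normal bundle. Put
\[
H=Y\cap\{x_0=0\},\qquad D_0=E\cap H,\qquad G=S_E/x_0S_E.
\]
The partial derivatives $\partial_0,\dots,\partial_N$ define elements of degree $-1$ in $\Hom(I_E,G)$.

\begin{proposition}\label{P:embedding}
There exist a rational curve $R$ as in Proposition \ref{P:record}(3), a very ample line bundle $L$ on $Y$, and a basis $x_0,\dots,x_N$ of $\HH^0(Y,L)$ such that:
\begin{enumerate}
\item[(a)] $Y$ is projectively normal, $I_Y$ is generated by quadrics, and the relations among them are generated by linear relations.
\item[(b)] $\HH^0(Y,L^j)\to\HH^0(E,L^j)$ is injective for $j\leq3$ and surjective for $j\geq4$. Moreover, $\HH^1(E,L^j)=0$ for $j\geq1$.
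\item[(c)] $H$ is smooth and meets $E$ transversally at smooth points. Moreover, $\HH^1(E,T_Y(-\log H)\otimes L)=0$.
\item[(d)] The elements $\partial_0,\dots,\partial_N$ form a basis of $\Hom(I_E,G)_{<0}$. Their restrictions to $I_Y$ are linearly independent.
\end{enumerate}
\end{proposition}

We use the maximal rank theorem for rational curves \cite{BE,Larson}. It states that, for a general rational curve $R\subset\PP^m$ of degree at least $m$, each restriction map $\HH^0(\PP^m,\cO(n))\to\HH^0(R,\cO(n))$ is injective or surjective.

\begin{proof}
\emph{Choice of $L$.}
Let $h$ be the pullback of the hyperplane class of $\PP^m$. Let $\Xi$ be an effective exceptional divisor such that $-\Xi$ is relatively ample. Choose $c$ larger than all coefficients of $\Xi$, and such that $L_0=\cO(ch-\Xi)$ is very ample and $\cI_C\otimes L_0$ is globally generated. Put
\[
L_1=L_0\otimes\cO(19ch),\qquad L=L_1^r,\qquad r\gg0.
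\]
We regard sections of $L_1^e$ as forms of degree $20ce$ on $\PP^m$. Property (a) holds for all sufficiently large powers of an ample line bundle \cite{EL}. By Serre duality and Serre vanishing, we may also assume that
\begin{equation}\label{E:vanishing}
\HH^i(Y,L^{-j})=\HH^i(Y,T_Y\otimes L^{-j})=0\qquad(i\leq2,\ j\geq1).
\end{equation}

\emph{Choice of $R$.}
Put
\[
n_1=20c(3r+1),\qquad n_2=70cr,\qquad \rho=\binom{n_1+m-1}{m-1}+1.
\]
Let $R$ be a general rational curve of degree $\rho$ through $p$. It is smooth, misses $\Theta$ and $C\smallsetminus\{p\}$, and is transverse to $\Pi$. By homogeneity of $\PP^m$, it has maximal rank. As $r\to\infty$,
\[
\binom{n_2+m}{m}\Big/(n_2\rho+1)\longrightarrow\frac1m\Bigl(\frac76\Bigr)^{m-1}>1,
\]
because $m\geq25$. Hence the forms of each degree $n\geq n_2$ surject onto $\HH^0(R,\cO(n))$.

By Lagrange interpolation, $R\cap\Pi$ consists of $p$ and $\rho-1$ general points of $\Pi$. So a form of degree at most $n_1$ that vanishes on $R\cap\Pi$ is divisible by the equation $\ell$ of $\Pi$. By iterating, we see that such a form is divisible by $\ell^i$ whenever its restriction to $R$ is. In particular, no nonzero form of degree at most $n_1$ vanishes on $R$.

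\emph{Proof of (b).}
We have just proved injectivity. The vanishing of $\HH^1$ holds because $L$ has large degree on $C$ and $R$ is rational.

Let $e\geq15r/4$. We claim that $\HH^0(Y,L_1^e)\to\HH^0(E,L_1^e)$ is surjective. The restriction to $C$ is surjective for $r\gg0$. So it suffices to obtain all sections of $L_1^e|_R(-p)$ from sections vanishing on $C$. The space $\HH^0(\cI_C\otimes L_0^e)$ cuts out a base point free subsystem of $|L_0^e|_R(-p)|$. The forms of degree $19ce\geq n_2$ cut out a complete system of larger degree on $R\simeq\PP^1$. The claim follows from the base point free pencil trick, and (b) is proved.

The claim also shows that the ideal sheaf $\cI_E\subset\cO_Y$ is $4r$-regular with respect to $L_1$. Truncation at the regularity gives a module with a linear resolution \cite{EG}. We record this as follows.
\begin{enumerate}
\item[(R)] The module $\bigoplus_{e\geq4r}\HH^0(\cI_E\otimes L_1^e)$ over $\operatorname{Sym}\HH^0(L_1)$ is generated in degree $4r$, with linear relations.
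\end{enumerate}

\emph{Choice of $x_0$.}
Let $x_0\in\HH^0(Y,L)$ be general. We claim that:
\begin{enumerate}
\item[(I)] A section of $L_1^e$ with $e\leq3r+1$ that vanishes on $D_0$ vanishes on $H$.
\end{enumerate}
It suffices to treat $e=3r+1$. As $x_0\neq0$ varies, consider the map of vector bundles
\[
\frac{\HH^0(\PP^m,\cO(n_1))}{x_0\HH^0(\PP^m,\cO(n_1-20cr))}\longrightarrow
\frac{\HH^0(R,\cO(n_1))}{x_0\HH^0(R,\cO(n_1-20cr))}.
\]
Since $\Theta\subset\Pi$, the form $\ell^{20cr}$ is a section of $L$, and we saw that the map is injective for this choice. It is therefore injective for general $x_0$. As $H$ is irreducible and not exceptional, (I) follows.

\emph{Proof of (c).}
The first assertion is Bertini's theorem. Put $K=T_Y(-\log H)\otimes L$. There is an inclusion of sheaves $T_Y\to K$, which is an isomorphism off $H$. At $q\in H$, its kernel on fibers is $T_qH$. Since $T_Y|_R$ is globally generated, $\HH^1(R,K(-p))=0$. It remains to prove that $\HH^1(C,K)=0$.

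By duality, it suffices that no nonzero $\eta\in\Hom(T_Y|_C,\omega_C)$ annihilates $T_qH$ at all $q\in C\cap H$. This space of homomorphisms is finite-dimensional, and $\omega_C$ is torsion-free. So there are finitely many smooth points $q_i\in C$, and hyperplanes $W_i\subset T_{q_i}Y$ transverse to $C$, such that no nonzero $\eta$ annihilates every $W_i$. These choices do not depend on $r$. For $r\gg0$, some smooth member of $|L|$ passes through the $q_i$ with tangent spaces $W_i$. The vanishing holds for this member, and hence for the general one.

\emph{Proof of (d).}
The normal and Euler sequences, together with \eqref{E:vanishing}, show that $\HH^0(N_Y\otimes L^{-1})$ has basis $\partial_0,\dots,\partial_N$. They also show that $\HH^0$ and $\HH^1$ of $N_Y\otimes L^{-j}$ vanish for $j\geq2$. Hence the $\partial_i$ form a basis of $\bigoplus_{j\geq1}\HH^0(H,N_Y\otimes L^{-j})$.

Let $\varphi\in\Hom(I_E,G)$ have degree $-j<0$. By (b), the rings $G$ and $S_Y/x_0S_Y$ agree in degrees at most three. By (a), the restriction of $\varphi$ to $I_Y$ therefore lifts uniquely to a homomorphism into $S_Y/x_0S_Y\subset\bigoplus_i\HH^0(H,L^i)$. So it is given by a section of $N_Y\otimes L^{-j}$ on $H$. This proves the independence in (d). After subtracting a combination of the $\partial_i$, we may assume that $\varphi(I_Y)=0$. We must show that $\varphi=0$.

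Now $\varphi$ induces a sheaf homomorphism $\cI_E\to L^{-j}|_{D_0}$ and a compatible linear map
\[
\HH^0(\cI_E\otimes L^4)\longrightarrow G_{4-j}\subset\HH^0(H,L^{4-j}).
\]
Let $\sum y_if_i=0$ be a relation, with $y_i\in\HH^0(L_1)$ and $f_i\in\HH^0(\cI_E\otimes L^4)$. Then $\sum y_i\varphi(f_i)$ vanishes on $D_0$, and hence on $H$ by (I). By (R), the linear map comes from a homomorphism $\cI_E\to L^{-j}|_H$. Off the finite set $D_0$, this homomorphism is a section of $L^{-j}|_H$. The section extends to $H$, and so it is zero. Thus $\varphi$ vanishes in degree four. By (b) and (R), $I_E/I_Y$ is generated in that degree, so $\varphi=0$.
\end{proof}

\section{Conical singularities}\label{S:conical}

In this section, we construct a curve $X$ whose singular point has tangent cone $\Spec G$, and we describe its smoothings.

Fix a set $\cB$ of monomials in $x=(x_1,\dots,x_N)$ that is a basis of $G$. It contains $1,x_1,\dots,x_N$, and it is a basis of $S_E$ over $k[x_0]$. We write $|\mu|$ for the degree of $\mu\in\cB$.

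\begin{definition}\label{D:conical}
Let $A$ be a complete local ring and $\tau\in\fm$ a non-zero-divisor. Let $\Lambda$ be a quotient of $A[[x]]$, and put $\fn=(\tau,x)\subset\Lambda$. We call $\Lambda$ \emph{conical with parameter $\tau$} if:
\begin{enumerate}
\item Every element of $\Lambda$ has a unique expansion $\sum_{\mu\in\cB}c_\mu\mu$, with $c_\mu\in A$.
\item An element lies in $\fn^e$ if and only if $c_\mu\in(\tau^{e-|\mu|})$ for all $|\mu|<e$.
\item $(\operatorname{gr}_{\fn}\Lambda)\otimes_Ak=S_E$ as a quotient of $k[x_0,\dots,x_N]$, where $x_0$ is the class of $\tau$.
\end{enumerate}
\end{definition}

In this situation, $\Lambda$ and all the $\fn^e$ are flat over $A$, since each is isomorphic to a product of copies of $A$. The ring $\operatorname{gr}_{\fn}\Lambda$ is free over $(A/\tau)[x_0]$ with basis $\cB$. The associated graded ring of the local ring $\Lambda\otimes_Ak$ is $G$.

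\subsection{Construction}\label{S:construction}
Let $B$ be a normal affine variety with a closed point $0$, and let $\tau\neq0$ be a function vanishing at $0$. Let $\cC\to B$ be a flat projective family of integral curves, with a section $p$ in its smooth locus. Apply Sections \ref{S:record} and \ref{S:embedding} to its restriction to $T=\{\tau=0\}$. Let $A$ be the henselization of $\cO_{B,0}$.

\begin{proposition}\label{P:construction}
There are flat proper families $\cW$ and $\cX$ over $A$, and morphisms $\cC_A\leftarrow\cW\to\cX$ that are isomorphisms where $\tau\neq0$, such that:
\begin{enumerate}
\item The closed fiber of $\cW$ is $E$ with a copy of $\PP^1$ attached nodally at each point of $D_0$.
\item The closed fiber $X$ of $\cX$ has a single singular point $v$. Its complement is a disjoint union of $\deg D_0$ affine lines.
\item $\widehat\cO_{\cX,v}$ is conical over $\widehat A$ with parameter $\tau$.
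\item The ideal $\fn$ becomes invertible on $\cW$. The induced morphism to the blow-up of $\cX$ along $\fn$ is the identity on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The cone.}
Let $\cC^+$ be the blow-up of $\cC_A$ along $p\cap\{\tau=0\}$. Its reduction $\cE$ modulo $\tau$ is $\cC_{A/\tau}$ with a copy of $\PP^1$ attached along $p$. Translate $R$ by an element of $\mathrm{PGL}_{m+1}(A/\tau)$ that reduces to the identity and carries $p(0)$ to $p$. Together with Proposition \ref{P:record}(2), this gives a morphism $\cE\to Y$ extending $E\subset Y$.

The pullback of $H$ to $\cE$ is a disjoint union of sections in the smooth locus. Lift them to sections of $\cC^+$, and call their sum $D$. By (b), the modules $\cS_e=\HH^0(\cC^+,\cO(eD))$ are free and commute with base change. Let $\cS=\bigoplus_{e\geq0}\cS_e$, and let $x_0\in\cS_1$ be the canonical section. Put
\[
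\overline\cX=\Proj\cS[y]/(x_0-\tau y).
\]
This is flat over $A$, because $x_0$ is a non-zero-divisor on $\cS\otimes k$. Its closed fiber is a cone over $D_0$.

The vertex of $\Proj\cS[y]$ is the image of a section of a $\PP^1$-bundle over $\cC^+$. Let $\cW$ be the divisor $x_0=\tau y$ in this bundle. It is the blow-up of $\cC^+$ along $D\cap\{\tau=0\}$. This gives (1). The section cuts out $\cE$ as a Cartier divisor on $\cW$.

The chart $y\neq0$ of $\overline\cX$ has coordinate ring $J_0=\cS/(x_0-\tau)$. Let $J_e$ be the image of $\cS_{\geq e}$. In terms of rational functions on $\cC^+$, we have
\[
J_e=\sum_{j\geq e}\tau^j\HH^0(\cC^+,\cO(jD)),\qquad J_e/J_{e+1}=\cS_e/\tau\cS_e=\HH^0(\cE,L^e).
\]
By (b) and Nakayama's lemma, $\cS_e\cS_{e'}=\cS_{e+e'}$ for $e,e'\geq4$. Hence $J_4^n=J_{4n}$.

\emph{Step 2: Correcting the coordinates.}
Lift the functions $x_i/x_0$ on $\cE$ to $u_i\in\HH^0(\cC^+,\cO(D))$. For a quadric $Q\in I_Y$, write $Q(1,u)=\tau\varepsilon_Q$. The morphism $(1:u)\colon\cC^+\to\PP^N$ lands in $Y$ modulo $\tau$. So $Q\mapsto\varepsilon_Q$ defines a section of $N_Y$ on $\cE$. The derivations $\partial_1,\dots,\partial_N$ give an exact sequence of vector bundles
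\[
0\longrightarrow T_Y(-\log H)\otimes L\longrightarrow(L^2)^{\oplus N}\longrightarrow N_Y\otimes L\longrightarrow0.
\]
By (c), the last map is surjective on sections over $\cE$. Hence there are $w_i\in\HH^0(\cC^+,\cO(2D))$ such that, for all $Q$,
\[
\varepsilon_Q+\sum_{i=1}^Nw_i\,\partial_iQ(1,u)\in\tau\HH^0(\cC^+,\cO(3D)).
\]
Put $\xi_i=\tau u_i+\tau^2w_i\in J_1$. Then
\begin{equation}\label{E:quadrics}
Q(\tau,\xi)=\tau^3\Bigl(\varepsilon_Q+\sum w_i\,\partial_iQ(1,u)\Bigr)+\tau^4Q(0,w)\in J_4.
\end{equation}

\emph{Step 3: Pinching.}
Let $\Gamma=A[\xi_1,\dots,\xi_N]+J_4\subset J_0$. Since $J_0/J_4$ is finite over $A$, the ring $J_0$ is finite over $\Gamma$. By the Artin--Tate lemma, $\Gamma$ is of finite type over $A$. The two spectra agree off $V(J_4)$. Define $\cX$ by gluing $\Spec\Gamma$ to $\overline\cX\smallsetminus V(J_4)$. It is proper, because $\overline\cX\to\cX$ is finite and surjective. Let $v$ be the image of the vertex of the closed fiber.

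The element $\tau^{e-|\mu|}\mu(\xi)$ has class $x_0^{e-|\mu|}\mu$ in $J_e/J_{e+1}$. By (b), these classes, for $|\mu|\leq e$, form part of a basis over $A/\tau$. They form a whole basis when $e\geq4$. By induction on $e$, we obtain
\begin{equation}\label{E:expansion}
\sum_{|\mu|<e}c_\mu\mu(\xi)\in J_e\iff c_\mu\in(\tau^{e-|\mu|})\text{ for all }\mu.
\end{equation}
Since $S_E$ and $S_Y$ agree in degrees at most three, \eqref{E:quadrics} shows that $\Gamma=\sum_{|\mu|\leq3}A\mu(\xi)+J_4$. Therefore
\[
\Gamma/J_e=\bigoplus_{|\mu|<e}(A/\tau^{e-|\mu|})\,\mu(\xi)\qquad(e\geq4).
\]
The ideals $J_e+\fm^e\Gamma$ are cofinal with the powers of the maximal ideal of $v$. Passing to the limit gives conditions (1) and (2) of Definition \ref{D:conical}, with $x=\xi$. Condition (3) holds because $\fn^e/\fn^{e+1}$ is the direct summand of $\HH^0(\cE,L^e)\otimes\widehat A$ spanned by the forms of degree $e$. This proves (3). In particular, $\cX$ is flat and (2) holds. Finally, $\tau,\xi_1,\dots,\xi_N$ generate the ideal of $\cE$ along $\cE\subset\cW$, and their classes are $x_0,\dots,x_N$. This proves (4).
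\end{proof}

\subsection{Deformations of $X$}

\begin{proposition}\label{P:all-conical}
Let $\cX'$ be a flat proper deformation of $X$ over a reduced complete local ring $A$. Suppose that its fibers over the generic points are smooth. Then $\Lambda=\widehat\cO_{\cX',v}$ is conical, for suitable lifts of the coordinates $x_i$ and a suitable $\tau\in A$.
\end{proposition}

\begin{proof}
Let $\bar I=I_E/x_0I_E$ be the ideal of $G$ in $k[x]$. Then $\Hom(\bar I,G)=\Hom(I_E,G)$. Choose equations $f_1,\dots,f_s\in k[[x]]$ of $X$ at $v$ whose initial forms $\bar f_i$, of degrees $d_i$, generate $\bar I$. Lift the coordinates to $\Lambda$. Condition (1) of Definition \ref{D:conical} holds by flatness. Expand
\begin{equation}\label{E:coefficients}
f_i(x)=\sum_{\mu\in\cB}c_{i\mu}\,\mu\quad\text{in }\Lambda,\qquad c_{i\mu}\in\fm.
\end{equation}
Give $c_{i\mu}$ the \emph{weight} $d_i-|\mu|$. The coefficients of weight $w$ form a vector $c^{(w)}\in A\otimes\bigoplus_iG_{d_i-w}$.

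\emph{Step 1: The parameter.}
By (d), there are linear functionals $t_0,\dots,t_N$ on $\bigoplus_iG_{d_i-1}$ that are dual to $\partial_0,\dots,\partial_N$. If $x$ is replaced by $x+z$, then $c^{(1)}$ becomes a power series in $z$. It is congruent to $\sum z_j\partial_j$ modulo $\fm$ and $(z)^2$. By Hensel's lemma, we can choose $z\in\fm^{\oplus N}$ so that $t_j(c^{(1)})=0$ for $1\leq j\leq N$. Make this translation, and put $\tau=-t_0(c^{(1)})$.

\emph{Step 2: An estimate.}
For $w\geq1$, let $\fa_w\subset A$ be generated by the products of coefficients of positive weight that have total weight at least $w$. Put $\fa_w=A$ for $w\leq0$. We claim that
\begin{equation}\label{E:estimate}
\text{the coefficient of $\mu$ in any element of $(x)^e\Lambda$ lies in $\fa_{e-|\mu|}$.}
\end{equation}
Indeed, a monomial of degree $e$ is a combination of elements of $\cB$ of degree $e$, plus a homogeneous sum $\sum h_i\bar f_i$. In $\Lambda$, substitute
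\[
\bar f_i=(\bar f_i-f_i)+\sum_\mu c_{i\mu}\mu,
\]
and repeat with the resulting monomials. Each new term has higher degree or acquires a factor $c_{i\mu}\in\fm$. In the latter case, its degree drops by the weight of that factor. The weights are bounded above, so the process converges. This proves \eqref{E:estimate}.

\emph{Step 3: $\fa_w=(\tau^w)$.}
For $w\geq1$, put
\[
\fb_w=\fm\fa_w+\fa_{w+1}+\sum_{0<j<w}\fa_j\fa_{w-j}.
\]
The vector space $\fa_w/\fb_w$ is spanned by the entries of $c^{(w)}$. Let $\sum r_i\bar f_i=0$ be a homogeneous relation of degree $e$. By \eqref{E:coefficients},
\[
\sum_{i,\mu}c_{i\mu}\,r_i\mu=\sum_ir_if_i\in(x)^{e+1}\Lambda.
\]
Compare the coefficients of the elements of $\cB$ of degree $e-w$, using \eqref{E:estimate}. On the right, they lie in $\fa_{w+1}$. On the left, consider a term in which $c_{i\mu}$ has weight $j$. It contributes an element of $\fm\fa_w$ if $j\leq0$, of $\fa_j\fa_{w-j}$ if $0<j<w$, and of $\fa_{w+1}$ if $j>w$. Modulo $\fb_w$, only the terms with $j=w$ remain, and for these the product $r_i\mu$ may be computed in $G$. Hence
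\[
c^{(w)}\bmod\fb_w\ \in\ (\fa_w/\fb_w)\otimes\Hom(\bar I,G)_{-w}.
\]
By (d), this means that $c^{(1)}\equiv-\tau\partial_0\pmod{\fb_1}$, and that $\fa_w=\fb_w$ for $w\geq2$. Nakayama's lemma and induction now give $\fa_w=(\tau^w)+\fa_{w+1}$ for all $w$. The ideals $\fa_w$ tend to zero $\fm$-adically. So $\fa_w=(\tau^w)$ by Krull's intersection theorem.

\emph{Step 4: Conclusion.}
Condition (2) of Definition \ref{D:conical} follows from \eqref{E:estimate}. Suppose that $\tau$ vanished on a component of $\Spec A$. Then $x=0$ would be a section over this component along which the fibers have embedding dimension $N>1$. This contradicts generic smoothness, so $\tau$ is a non-zero-divisor.

Finally, $(\operatorname{gr}_{\fn}\Lambda)\otimes k$ and $S_E$ are graded quotients of $k[x_0,x]$ that are flat over $k[x_0]$ and reduce to $G$. They agree modulo $x_0^2$, since both first-order deformations are given by $\partial_0$. If they agree modulo $x_0^w$ with $w\geq2$, then their difference modulo $x_0^{w+1}$ lies in $\Hom(\bar I,G)_{-w}=0$. So they are equal, which is condition (3).
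\end{proof}

\begin{lemma}\label{L:vertex}
Let $\cX'$ be a flat proper deformation of $X$ over a complete local ring $A$. Suppose that $\Lambda=\widehat\cO_{\cX',v}$ is conical with parameter $\tau$.
\begin{enumerate}
\item The ideal $\fn$ is generated by the Fitting ideal $\operatorname{Fitt}_{N-1}\Omega_{\cX'/A}$. This Fitting ideal defines a closed subscheme of $\cX'$ isomorphic to $\Spec A/\tau$.
\item The blow-up $\widetilde\cX'$ of this subscheme is flat over $A$. Its closed fiber is $E$ with a copy of $\PP^1$ attached nodally at each point of $D_0$.
\item The exceptional divisor $E'$ is a flat deformation of $E$ over $A/\tau$. It is contained in a flat deformation $Y'$ of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Fitting ideal is the unit ideal at smooth points of the fibers. At $v$, it is generated by the first partial derivatives of the elements of $\ker(A[[x]]\to\Lambda)$. By Definition \ref{D:conical}, this kernel lies in $(\tau,x)^2$. For each quadric $Q\in I_Y$, it contains an element congruent to $Q(\tau,x)$ modulo $(\tau,x)^3+\fm(\tau,x)^2$. By Nakayama's lemma, it suffices to show that the forms $\partial_iQ$, for $1\leq i\leq N$, span all linear forms in $x_0,\dots,x_N$. Otherwise they have a common zero $(z_0,\dots,z_N)\neq0$. Then $\sum z_j\partial_jQ\equiv0\pmod{x_0}$ for all $Q$, which contradicts (d).

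(3) We have $E'=\Proj\operatorname{gr}_{\fn}\Lambda$. Each graded piece of its ideal in $(A/\tau)[x_0,\dots,x_N]$ is a direct summand that reduces to the corresponding piece of $I_E$. Let $Y'$ be defined by the quadrics in this ideal. Since $I_E$ and $I_Y$ agree in degrees at most three, these quadrics generate the piece of degree three. That piece is free, so all linear relations among the quadrics of $Y$ lift. By (a), $Y'$ is flat.

(2) The blow-up is flat because all the $\fn^e$ are flat. Along $E\smallsetminus D_0$, the function $\tau$ is a local equation of $E'$, so the closed fiber equals $E$ there. At a point of $D_0$, let $z$ be a local equation of $E'$ and write $\tau=z\zeta$. Then $\zeta$ restricts to a local parameter of $E$, by (c). The completed local ring of the closed fiber is thus a quotient of $k[[z,\zeta]]/(z\zeta)$. The closure of each of the $\deg D_0$ components of $X\smallsetminus\{v\}$ must pass through a point of $D_0$, and each such point admits at most one of them. Hence all these points are nodes.
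\end{proof}

\section{Existence of local families}\label{S:proof}

In this section, we prove Theorem \ref{T:local}. Let $\theta_1,\dots,\theta_l\in k(M_g)$ generate the coordinate ring of an affine neighborhood of $y\in M$. Let $F$ be a finite extension of $k(M_g)$ over which the generic curve $C_F$ is defined and has a rational point $p$. Let $B$ be the normalization of the affine neighborhood in $F$, and choose $0\in B$ over $y$. The first lemma is Pinkham's degeneration to a monomial curve.

\begin{lemma}\label{L:family}
The curve $C_F$ extends to a flat projective family $\cC\to B$ of integral curves whose fiber $C=\cC_0$ is singular. The point $p$ extends to a section in the smooth locus.
\end{lemma}

\begin{proof}
Let $u$ be a function on $C_F\smallsetminus\{p\}$ with a pole of order $n=2g+1$. For each residue class modulo $n$, choose a function $e_i$ on $C_F\smallsetminus\{p\}$ whose pole order $s_i$ is minimal in that class. Normalize all leading coefficients to be $1$ with respect to a local parameter at $p$. The products $u^je_i$ form a basis of the coordinate ring. Each product $e_ie_{i'}$ equals the basis element of the same pole order plus a combination of basis elements of lower pole order. Only finitely many coefficients occur in these combinations.

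Choose a nonzero $h\in\cO(B)$ vanishing at $0$, whose product with each of these coefficients is regular on $B$ and vanishes at $0$. Replace $u$ by $h^nu$ and $e_i$ by $h^{s_i}e_i$. The $\cO(B)$-span of the new basis is a filtered algebra. Its associated graded ring is the algebra of the Weierstrass semigroup of $p$. Let $\cC$ be $\Proj$ of its Rees algebra. This family has the required properties, and $C$ is the rational monomial curve of the semigroup.
\end{proof}

Let $\cV^\circ\subset\cV_g$ be an open substack of finite type that consists of integral curves and contains the image of $B$.

\begin{lemma}\label{L:forms}
There are sections $a_1,\dots,a_l,b$ of a power of $\lambda$ on $\cV^\circ$ such that $b\neq0$, the section $b$ vanishes at all singular curves, and $\theta_i=a_i/b$.
\end{lemma}

\begin{proof}
The class $\lambda$ is big on $\SM_g$. So $\theta_i=a_i/b$ for sections of a power of $\lambda$ on $\SM_g$ that vanish on the boundary.

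Consider a family $\mathcal{Z}$ over a discrete valuation ring, with smooth generic fiber and integral singular special fiber. After a base change, it has stable reduction. The total space $\mathcal{Z}$ is normal. Take a resolution $\sigma\colon\mathcal{Y}\to\mathcal{Z}$ that dominates the stable model. Then $\HH^1(\cO_{\mathcal{Z}})\to\HH^1(\cO_{\mathcal{Y}})$ is injective, with cokernel $\HH^0(R^1\sigma_*\cO_{\mathcal{Y}})$. Thus the Hodge line bundle of the stable model is contained in that of $\mathcal{Z}$. If the stable limit is smooth, then $\sigma$ contracts a curve of genus $g$, and the inclusion is strict. Whether or not the stable limit is smooth, $a_i$ and $b$ are therefore regular for the family $\mathcal{Z}$ and vanish at the closed point.

It follows that $a_i$ and $b$ extend to the normalization of $\cV^\circ$ and vanish over the singular curves. The stack $\cV^\circ$ is normal at smooth curves, so some power $b^j$ lies in the conductor. Replace $a_i$ and $b$ by $b^ja_i$ and $b^{j+1}$.
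\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Shrink $B$ so that the Hodge line bundle of $\cC$ is trivial, and let $\tau\in\cO(B)$ be the pullback of $b$. It is nonzero and vanishes at $0$. The pullback of $a_i$ is $\theta_i\tau$. Hence $a_1,\dots,a_l$ and $b$ all vanish on the family $\cC_T$, where $T=\{\tau=0\}$.

Let $\cX$ be the family of Proposition \ref{P:construction}, and let $X$ be its closed fiber. The family is defined over an \'etale neighborhood of $0$, and its generic fiber is a base change of $C_F$. It only remains to show that $X$ is $M$-semistable.

Take a smooth chart of $\cV_g$ at $X$. Let $A'$ be its completed local ring, and let $\cX'\to\Spec A'$ be the universal curve. The ring $A'$ is reduced, and its generic points map to the generic point of $\cM_g$. By Proposition \ref{P:all-conical}, $\cX'$ is conical at $v$, with some parameter $\tau'\in A'$. Let $\widetilde\cX'$, $E'$ and $Y'$ be as in Lemma \ref{L:vertex}.

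The closed fiber of $\widetilde\cX'$ is $C$ with trees of rational curves attached. Choose a section $q$ through a general point of $C$. For $n\gg0$, the positive powers of $\cO(nq)$ have no higher cohomology on the closed fiber, and their sections come from $C$. They therefore define a contraction $\widetilde\cX'\to\cC'$ onto a flat family with closed fiber $C$. This contraction is an isomorphism on the generic fibers, so $\cC'$ defines a morphism $\Spec A'\to\cV^\circ$. Trivialize $\lambda$, and let $a_i',b'\in A'$ be the pullbacks of $a_i,b$. Then $\theta_i=a_i'/b'$.

\emph{The elements $a_i'$ and $b'$ are divisible by $\tau'$.}
Work over an Artin quotient of $A'/\tau'$. By Proposition \ref{P:record}(3), $E'$ contains a flat deformation of $C$ that is a pullback of $\cC_T$. This deformation maps to $\cC'$. The map is an isomorphism on closed fibers, hence an isomorphism. So $a_i'$ and $b'$ vanish in every Artin quotient of $A'/\tau'$, and therefore in $A'/\tau'$.

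\emph{The element $b'/\tau'$ is a unit.}
The chart is smooth, so $\cX_{\widehat A}$ is the pullback of $\cX'$ under a local homomorphism $A'\to\widehat A$, where $\widehat A=\widehat\cO_{B,0}$. Fitting ideals commute with base change. By Lemma \ref{L:vertex}(1), $\tau'$ therefore maps to a unit multiple of $\tau$.

The pullback of $\widetilde\cX'$ is flat, so it is the blow-up of $\cX_{\widehat A}$ along $\fn$. By Proposition \ref{P:construction}(4), we obtain morphisms
\[
\cC_{\widehat A}\longleftarrow\cW_{\widehat A}\longrightarrow\widetilde\cX'_{\widehat A}\longrightarrow\cC'_{\widehat A}.
\]
All closed fibers are $C$ with rational trees attached, and all the morphisms restrict to isomorphisms on $C$. They thus induce isomorphisms on $R^1\pi_*\cO$, and identify the Hodge line bundles. Hence $b'$ also maps to a unit multiple of $\tau$. So $b'/\tau'$ maps to a unit, and is itself a unit.

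We conclude that $\theta_i=(a_i'/\tau')/(b'/\tau')$ lies in $A'$. By faithful flatness of completion, each $\theta_i$ is regular on the chart at $X$. Thus $\cV_g\dashrightarrow M$ is regular at $X$.
\end{proof}

\begin{thebibliography}{BCHM}
\small
\bibitem[AFS]{AFS} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Singularities with $\mathbb{G}_m$-action and the log minimal model program for $\M_g$}, J. Reine Angew. Math. 721 (2016).
\bibitem[AFSW]{AFSW} J. Alper, M. Fedorchuk, D. I. Smyth and F. van der Wyck, \emph{Log minimal model program for the moduli space of stable curves: The second flip}, arXiv:1308.1148.
\bibitem[AHL]{AHL} J. Alper and D. Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.
\bibitem[ADLW]{ADLW} K. Ascher, K. DeVleming, Y. Liu and X. Wang, \emph{Hassett--Keel program in genus four}, arXiv:2504.20312.
\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{The maximal rank conjecture for nonspecial curves in $\PP^n$}, Math. Z. 196 (1987).
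\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993).
\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984).
\bibitem[FS]{FS} M. Fedorchuk and D. I. Smyth, \emph{Alternate compactifications of moduli spaces of curves}, arXiv:1012.0329.
\bibitem[GMP]{GMP} D. Gori, L. Modin and M. Pernice, \emph{The moduli space of admissible $A_r$-stable curves}, arXiv:2612.14163.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem[Has]{Hassett} B. Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. 520 (2000).
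\bibitem[HH1]{HH1} B. Hassett and D. Hyeon, \emph{Log canonical models for the moduli space of curves: First divisorial contraction}, arXiv:math/0607477.
\bibitem[HH2]{HH2} B. Hassett and D. Hyeon, \emph{Log minimal model program for the moduli space of stable curves: The first flip}, arXiv:0806.3444.
\bibitem[Hor]{Horikawa} E. Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. 222 (1976).
\bibitem[Jel]{Jel} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020).
\bibitem[Lar]{Larson} E. Larson, \emph{The maximal rank conjecture}, arXiv:1711.04906.
\bibitem[Mn]{Mnev} N. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.
\bibitem[Pin]{Pinkham} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb{G}_m$ action}, Ast\'erisque 20 (1974).
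\bibitem[Smy]{Smyth} D. I. Smyth, \emph{Towards a classification of modular compactifications of the moduli space of curves}, arXiv:0902.3690.
\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[TV]{TV} L. Tasin and F. Viviani, \emph{The Hassett--Keel program via $\Theta$-stability}, arXiv:2608.14099.
\bibitem[Vak]{Vakil} R. Vakil, \emph{Murphy's law in algebraic geometry: Badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\end{thebibliography}

\end{document}
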